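# Hilbert schemes on planar curves and the rational Cherednik algebra: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Kivinen identified the Hilbert schemes of a plane curve germ with generalized affine Springer fibers, made the rational Cherednik algebra act on their homology, and identified the resulting module for torus knots. We give short proofs of all three results. The action is constructed for every germ, reduced or not, using only Euler classes on finite-dimensional varieties. The module is then identified from the eigenvalues of Chern classes.

## 1. Results

Let $\mathcal O=\mathbb C[[t]]$ and $\mathcal K=\mathbb C((t))$. By Weierstrass preparation, every plane curve germ $C$, possibly reducible or non-reduced, has a coordinate ring of the form
$$R=\mathcal O[x]/(f),\qquad f=x^n-f_{n-1}x^{n-1}-\dots-f_0,\qquad f_j\in t\mathcal O .$$
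For a composition $\mathbf n=(n_1,\dots,n_d)$ of $n$, the parabolic Hilbert scheme $\mathrm{PHilb}^{\mathbf n}(C)$ parametrizes chains of ideals of finite colength
$$tI_d=I_0\subset I_1\subset\dots\subset I_d\subset R,\qquad \dim I_i/I_{i-1}=n_i .$$
For $\mathbf n=(n)$ it is $\mathrm{Hilb}(C)=\bigsqcup_m\mathrm{Hilb}^m(C)$. For $\mathbf n=(1,\dots,1)$ we call it $X$.

Let $\mathbf P\subset GL_n(\mathcal O)$ be the stabilizer of the standard chain $t\mathcal O^n=\Lambda_0\subset\dots\subset\Lambda_d=\mathcal O^n$ of type $\mathbf n$, in the space of row vectors. Let $\gamma$ be the companion matrix of $f$, with ones just above the diagonal and last row $(f_0,\dots,f_{n-1})$. Let $e_n$ be the last standard column vector. The generalized affine Springer fiber of $v=(\gamma,e_n)$ is
$$M_v^{\mathbf P}=\{g\mathbf P:\ g^{-1}\gamma g\in\operatorname{Lie}\mathbf P,\ \ g^{-1}e_n\in\mathcal O^n\}\subset GL_n(\mathcal K)/\mathbf P .$$

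**Theorem A.** *There is an isomorphism of ind-schemes $M_v^{\mathbf P}\cong\mathrm{PHilb}^{\mathbf n}(C)$.*

Let $\Gamma$ be the group of substitutions $x\mapsto\mu x$, $t\mapsto\nu t$, with $\mu\in\mathcal O^\times$ and $\nu\in\mathbb C^\times$, that preserve $(f)$. This is the stabilizer $L_v$ of [GK] (see §2). Fix any closed subgroup $G\subset\Gamma$, and write $H(-)$ for $G$-equivariant Borel–Moore homology with complex coefficients. For $f=x^n$ the group can be pro-algebraic, and as usual one divides, in each colength, by a pro-unipotent subgroup that acts trivially.

Let $\mathbb C_x$ and $\mathbb C_t$ be the characters $\mu(0)$ and $\nu$ of $G$. Writing $\operatorname{eu}$ for the Euler class, put
$$\hbar=-\operatorname{eu}(\mathbb C_t),\qquad c=-\operatorname{eu}(\mathbb C_x).$$

The rational Cherednik algebra $\mathsf H$ of $\mathfrak{gl}_n$ is generated over the polynomial ring $\mathbb C[\hbar,c]$ by $S_n$ and two families $\mathbf x_1,\dots,\mathbf x_n$ and $\mathbf y_1,\dots,\mathbf y_n$. Conjugation by $S_n$ permutes each family, and
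$$[\mathbf x_i,\mathbf x_j]=[\mathbf y_i,\mathbf y_j]=0,\qquad [\mathbf y_i,\mathbf x_j]=c\,(i\,j)\ \ (i\ne j),\qquad [\mathbf y_i,\mathbf x_i]=\hbar-c\sum_{j\ne i}(i\,j).$$
The relations in [GK] have $(-\hbar,-m)$ in place of $(\hbar,c)$. Put $\mathbf e=\frac1{n!}\sum_{w\in S_n}w$.

**Theorem B.** *The algebra $\mathsf H$ acts on $H(X)$ by the correspondences of §5. Pushforward identifies $\mathbf eH(X)$ with $H(\mathrm{Hilb}(C))$, so the spherical algebra $\mathbf e\mathsf H\mathbf e$ acts on $H(\mathrm{Hilb}(C))$.*

At $(\hbar,c)=(1,k/n)$, let $L_{k/n}$ be the unique simple $\mathsf H$-module containing a nonzero $S_n$-invariant vector killed by all the $\mathbf y_i$.

**Theorem C.** *Let $f=x^n-t^k$ with $n,k$ positive and coprime, and let $G=\Gamma\cong\mathbb C^\times$. After setting $\hbar=1$ we have $c=k/n$ and*
$$H(X)\cong L_{k/n},\qquad H(\mathrm{Hilb}(C))\cong\mathbf eL_{k/n}.$$

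### Previous proofs

These statements are due to Garner and Kivinen [GK, Theorem 1.2 with §3, Proposition 1.5, Theorem 1.7]. Theorem C, including the statement for $X$, was also proved by Gorsky, Simental and Vazirani [GSV].

For Theorem A, [GK] describes the total ring of fractions, separately for reduced and non-reduced curves, and constructs mutually inverse maps using lattices. For Theorem B, it extends the Springer theory of Hilburn–Kamnitzer–Weekes [HKW] for Coulomb branch algebras [BFN] to parahoric level. This requires convolution on infinite-dimensional spaces, a proof of associativity, and the identification of those algebras with Cherednik algebras [KN, BEF, W]. For Theorem C, it uses a localization formula for monopole operators and the classification of finite-dimensional modules [BEG].

The most elementary earlier treatment we know is [GSV]. It constructs an eigenbasis of $L_{k/n}$ and matches the matrices of the generators with fixed-point formulas. This gives the action on localized homology, for the coprime curves $x^n=t^k$ and for $x^n=0$.

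### What is new

The contribution is the proofs.

* Theorem A is reduced, through the usual dictionary of lattices, to a one-line lemma. It treats all curves, parahorics and base rings at once.
* Theorem B is proved directly on the Hilbert schemes, with no Coulomb branch, sheaf theory, deformation of the curve or localization. Its two substantial identities, (1) and (R4) below, come from the same step: a section of a line bundle factors, so its divisor is a sum of two divisors.
* Theorem C is proved without computing the matrices of $s_i$, $\mathbf x_i$ or $\mathbf y_i$, and without any basis, character formula or classification of Cherednik modules.

The outside inputs are the lattice description of affine flag varieties, the standard properties of Euler classes listed in §3, and, for Theorem C only, the localization theorem. The results of [GK] on Coulomb branches of arbitrary gauge theories are neither used nor reproved.

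Several ideas are borrowed. Our operators are those of [GSV], which [GK, §5.2] matches with its convolution operators. The presentation of $\mathsf H$ that they satisfy is due to Griffeth and Webster [Gr, W], and we prove the direction we need. The $S_n$-action is Springer's (see [CG]). Separating the diagonal term in a commutator of correspondences follows Nakajima [N], and the exchange of eigenvalues in §6 follows Okounkov–Vershik [OV].

## 2. Proof of Theorem A

For an $\mathcal O$-module $N$ we have $N\otimes_{\mathcal O}R=N\oplus Nx\oplus\dots\oplus Nx^{n-1}$. Write $\operatorname{top}$ for the coefficient of $x^{n-1}$.

**Lemma 1.** *An $x$-stable subgroup of $N\otimes_{\mathcal O}R$ on which $\operatorname{top}$ vanishes is zero.*

*Proof.* If $a\neq0$ has degree $j<n$, then $\operatorname{top}(x^{n-1-j}a)\ne0$. ∎

Let $A$ be a $\mathbb C$-algebra. A *lattice* in $A((t))^n$ is an $A[[t]]$-submodule $I$ such that, for some $\ell$, we have $t^\ell A[[t]]^n\subset I\subset t^{-\ell}A[[t]]^n$ and $t^{-\ell}A[[t]]^n/I$ is finite locally free over $A$. We use the standard fact [Gö] that
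$$g\mathbf P\longmapsto(I_i)=(\Lambda_ig^{-1})$$
identifies the partial affine flag variety with the functor of lattice chains of type $\mathbf n$.

The basis $1,x,\dots,x^{n-1}$ identifies the row vectors $A[[t]]^n$ with $R_A=A[[t]][x]/(f)$. The $A$-points of $\mathrm{Hilb}(C)$ are the ideals of $R_A$ that contain a power of $t$ and have finite locally free quotient. These are exactly the $x$-stable lattices contained in $R_A$.

In this basis, right multiplication by $\gamma$ is multiplication by $x$, and right multiplication by $e_n$ is $\operatorname{top}$. The two conditions defining $M_v^{\mathbf P}$ therefore read
$$xI_i\subset I_i\ \text{ for all } i,\qquad \operatorname{top}(I_d)\subset A[[t]].$$
Given the first, the second is equivalent to $I_d\subset R_A$, by Lemma 1 with $N=A((t))/A[[t]]$. So $M_v^{\mathbf P}$ and $\mathrm{PHilb}^{\mathbf n}(C)$ are the same subfunctor of the partial affine flag variety. ∎

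*The stabilizer.* In [GK], $L_v$ is the stabilizer of $v$ in $(GL_n(\mathcal K)\times\mathcal O^\times)\rtimes\mathbb C^\times$. In our basis its elements are triples $(h,\mu,\nu)$, where $h$ is a bijection of $R[1/t]$, semilinear for $t\mapsto\nu t$, such that
$$h(xa)=\mu x\,h(a),\qquad \operatorname{top}(ha)(t)=\operatorname{top}(a)(\nu t).$$
The first equation says that $(\mu,\nu)\in\Gamma$ and $h(a)=h(1)\,a(\mu x,\nu t)$. By Lemma 1 with $N=\mathcal K$, the second then says that $h(1)=\mu^{1-n}$. Thus $L_v=\Gamma$, acting on ideals by substitution.

## 3. Localized Euler classes

From now on spaces are disjoint unions of reduced projective $G$-schemes, and all maps and bundles are equivariant.

Let $\sigma$ be a section of a vector bundle $V$ on $Y$, with zero set $\iota:Z(\sigma)\hookrightarrow Y$. The Thom class of $V$ pulls back to $H_G^*(Y,Y\setminus Z(\sigma))$. Cap product with this class defines
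$$\sigma^!:H(Y)\to H(Z(\sigma)).$$
No assumption is made on the smoothness of $Y$ or the dimension of $Z(\sigma)$.

We use the following standard properties (see [F, Ch. 19], and [AF, Ch. 17] for equivariant homology). Here $b$ denotes a fiber bundle with smooth projective fiber $\Phi$.

* **(E1) Base change.** Pushforwards, pullbacks $b^*$, Chern classes and the operators $\sigma^!$ commute with one another in fiber squares.
* **(E2) Normalization.** Both $\iota_*\sigma^!$ and $\sigma^!\iota_*$ are multiplication by $\operatorname{eu}(V)$. In particular, $\sigma^!=\operatorname{eu}(V)$ if $\sigma=0$. If $\sigma$ is transverse to zero on each fiber of $b$, then $\sigma^!b^*$ is pullback to $Z(\sigma)$.
* **(E3) Whitney formula.** Given $0\to V'\to V\to V''\to0$, let $\sigma''$ be the image of $\sigma$, and let $\sigma'$ be the induced section of $V'$ on $Z(\sigma'')$. Then $\sigma^!=(\sigma')^!(\sigma'')^!$.
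* **(E4) Product rule.** For sections $\rho,\delta$ of line bundles, $(\rho\delta)^!=\rho^!+\delta^!$, where both terms are pushed forward to $Z(\rho)\cup Z(\delta)$.
* **(E5) Fiber integration.** If $\theta$ is a cohomology class of degree at most $2\dim\Phi$, then $b_*(\theta\, b^*\alpha)=(\int_\Phi\theta)\,\alpha$. For a $\mathbb P^1$-bundle and a first Chern class $\theta$ of fiber degree $\pm1$, the classes $b^*\alpha$ and $\theta\,b^*\alpha$ span the homology of the total space.

## 4. The symmetric group

Let $E$ be a bundle of rank $r$ on $Y$ with a map $x:\mathbb C_x\otimes E\to E$. On a bundle $b:B\to Y$ of partial flags in $E$, the map $x$ defines a vertical vector field, that is, a section $\sigma$ of $T_b\otimes\mathbb C_x^*$. Its zeros are the $x$-stable flags. For the projection $p:Z(\sigma)\to Y$ put
$$p^!=\sigma^!b^*.$$
On the bundle $\mathbb P(E)$ of lines $\ell\subset E$, for example, $\sigma$ is the map $x:\ell\to E/\ell$. We omit the twist by $\mathbb C_x$ when naming such sections.

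Now let $p:\widetilde Y\to Y$ be the space of stable full flags $0=F_0\subset\dots\subset F_r=E$. Let $Y_i$ be the space of stable flags with the $i$-th member omitted, and let $p_i:\widetilde Y\to Y_i$ forget $F_i$. Over $Y_i$, the space $\widetilde Y$ consists of the stable lines in $F_{i+1}/F_{i-1}$, so $p_i^!$ is defined. Put
$$s_i=p_i^!p_{i*}-1\qquad(1\le i<r).$$

**Proposition 2.** *The $s_i$ define an action of $S_r$ on $H(\widetilde Y)$, and*
$$p_*p^!=r!,\qquad p^!p_*=\sum_{w\in S_r}w .$$
*Consequently $p_*$ maps $H(\widetilde Y)^{S_r}$ isomorphically onto $H(Y)$.*

This is classical Springer theory in families. Here is a direct proof.

*Proof.* By (E2) and (E5), $p_*p^!=r!$ and $p_{i*}p_i^!=2$, these being the Euler characteristics of the flag variety and of $\mathbb P^1$. Hence $s_i^2=1$ and $p_{i*}s_i=p_{i*}$. By (E1), $s_i$ and $s_j$ commute when $|i-j|>1$.

Factor $p=qp'$, where $q:Y'\to Y$ is the space of stable lines and $p'(F)=F_1$. Over $Y'$, the space $\widetilde Y$ consists of the stable full flags in $E/F_1$, and the associated operators are $s_2,\dots,s_{r-1}$. Applying (E3) to the relative tangent bundles gives $p^!=(p')^!q^!$. We claim that
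$$q^!p_*=p'_*\,(1+s_1+s_1s_2+\dots+s_1s_2\cdots s_{r-1}).\tag{1}$$

The claim implies the proposition. For $r=3$ it gives
$$p^!p_*=(1+s_2)(1+s_1+s_1s_2).$$
The dual pair $(E^*,-x^*)$ has the same flag bundle and vector field, with $s_1$ and $s_2$ exchanged. Comparing the two resulting expressions gives $s_1s_2s_1=s_2s_1s_2$. For general $r$, apply this to $F_{i+2}/F_{i-1}$ over the space of stable flags with $F_i$ and $F_{i+1}$ omitted. This gives all the braid relations. The sum in (1) runs over representatives of the cosets $\langle s_2,\dots,s_{r-1}\rangle\backslash S_r$, so $p^!p_*=\sum w$ by induction on $r$.

To prove (1), define $T_j:H(\widetilde Y)\to H(Y')$ as follows: pull back to $\mathbb P(F_j)$, apply $(x:\ell\to F_j/\ell)^!$, and push forward by $(F,\ell)\mapsto\ell$. Then $T_0=0$, $T_1=p'_*$, and $T_r=q^!p_*$ by (E1). We show that
$$T_{j+1}=T_j(1+s_j)-T_{j-1}\qquad(1\le j<r).\tag{2}$$

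Let $B\to\widetilde Y$ be the bundle of pairs $(V,\ell)$, where $F_{j-1}\subset V\subset F_{j+1}$, $\dim V=j$, and $\ell$ is a line in $V$. In the $\mathbb P^1$-bundle of all such $V$ over $\mathbb P(F_{j+1})$, the condition $\ell\subset V$ cuts out $B$ as a divisor of fiber degree one. By (E1), (E2) and (E5), we may therefore compute $T_{j+1}$ on $B$ instead of $\mathbb P(F_{j+1})$.

On $B$, use (E3) to impose first the vanishing of $x:\ell\to F_{j+1}/V$, and then that of $x:\ell\to V/\ell$. Since $F_{j-1}$ is stable, the first section factors as
$$\ell\xrightarrow{\ \delta\ }V/F_{j-1}\xrightarrow{\ \rho\ }F_{j+1}/V,$$
where $\delta$ is the projection and $\rho$ is induced by $x$. By (E4) there are two terms.

* The section $\rho$ is the one defining $p_j^!$. Its term replaces $F_j$ by a stable $V$ and then applies $T_j$. By (E1) it equals $T_j(1+s_j)$.
* The section $\delta$ cuts out, transversally on fibers, the locus $\ell\subset F_{j-1}$. This locus is the $\mathbb P^1$-bundle of all $V$ over $\mathbb P(F_{j-1})$. There the second section takes values in $F_{j-1}/\ell$. By (E3) it contributes $(x:\ell\to F_{j-1}/\ell)^!$ times the Euler class of $\operatorname{Hom}(\mathbb C_x\otimes\ell,V/F_{j-1})$. This line bundle has degree $-1$ on $\mathbb P^1$, so the term is $-T_{j-1}$ by (E5).

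This proves (2). The operator $T_{j-1}$ factors through $p_{j*}$, so $T_{j-1}s_j=T_{j-1}$. Thus (2) gives
$$T_{j+1}-T_j=(T_j-T_{j-1})s_j=\dots=p'_*s_1\cdots s_j .$$
Summing over $j$ proves (1). ∎

## 5. Proof of Theorem B

Apply §4 to $Y=\mathrm{Hilb}(C)$ and the rank $n$ bundle $E=I/tI$, with multiplication by $x$. Then $\widetilde Y=X$. So $S_n$ acts on $H(X)$, and $\mathbf eH(X)\cong H(\mathrm{Hilb}(C))$. It remains to construct the $\mathbf x_i$ and $\mathbf y_i$.

### The operators

Extend a chain in $X$ to all $i\in\mathbb Z$, inside $R[1/t]$, by the rule $I_{i-n}=tI_i$. Put
$$\mathcal L_i=I_i/I_{i-1},\qquad u_i=\operatorname{eu}\operatorname{Hom}(\mathcal L_i,\mathbb C_x^{\otimes(n-1)}).$$
Then $u_0=u_n+\hbar$. The section defining $p_i^!$ lies in a line bundle with Euler class
$$\operatorname{eu}\operatorname{Hom}(\mathbb C_x\otimes\mathcal L_i,\mathcal L_{i+1})=u_i-u_{i+1}+c.\tag{3}$$

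Let $\phi:R\to\mathbb C_x^{\otimes(n-1)}$ be the equivariant map $a\mapsto\operatorname{top}(a)|_{t=0}$. By Lemma 1 with $N=\mathcal O/t\mathcal O$, an ideal lies in $tR$ if and only if $\phi$ vanishes on it. In particular $\phi(I_0)=0$. So for $1\le j\le n$, the map $\phi$ defines a section $\phi_j$ of $\operatorname{Hom}(I_j/I_0,\mathbb C_x^{\otimes(n-1)})$, and
$$Z(\phi_j)=\{I_j\subset tR\}=\{I_{n+j}\subset R\}.$$

Let $\tau:X\to X$ be the shift $(\tau I)_i=I_{i-1}$. Then $\tau^j$ identifies $X$ with $Z(\phi_j)$. Write $\tau$ also for the pushforward on $H(X)$, and define
$$\lambda=\phi_1^!:H(X)\to H(Z(\phi_1))\cong H(X).$$
By (E3), $\lambda^j=\phi_j^!$ under these identifications.

**Proposition 3.** *The following relations hold. Those involving some $s_i$ are omitted when $n=1$.*

* **(R1)** $s_iu_i-u_{i+1}s_i=c$, *and* $s_iu_j=u_js_i$ *for* $1\le j\le n$, $j\ne i,i+1$.
* **(R2)** $\tau\lambda=u_1$ *and* $\lambda\tau=u_n+\hbar$.
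* **(R3)** $s_{i+1}\tau=\tau s_i$ *and* $\lambda s_{i+1}=s_i\lambda$ *for* $1\le i\le n-2$. *Also* $s_1\tau^2=\tau^2s_{n-1}$ *and* $\lambda^2s_1=s_{n-1}\lambda^2$.
* **(R4)** $\lambda s_1\tau=\tau s_{n-1}\lambda+c$.

*Proof.* (R1) Let $b:\mathbb P(I_{i+1}/I_{i-1})\to Y_i$ be the bundle in which $X=Z(\sigma)$, and put $\partial=b^*b_*$. The classes $u_i$ and $u_{i+1}$ extend to this bundle with fiber degrees $1$ and $-1$, and their product comes from $Y_i$. Evaluating on $b^*\alpha$ and $u_{i+1}b^*\alpha$ by (E5) gives $\partial u_i-u_{i+1}\partial=1$. Since $1+s_i=\sigma^!\partial\iota_*$, we obtain from (E2) and (3)
$$(1+s_i)u_i-u_{i+1}(1+s_i)=\sigma^!\iota_*=u_i-u_{i+1}+c .$$
This is the first relation. The other $u_j$ come from $Y_i$, so they commute with $s_i$.

(R2) This is (E2), because $\tau^*u_1=u_0$.

(R3) If $i\ne j$, the section $\phi_j$ is pulled back from $Y_i$. By (E1), both $\phi_j^!$ and pushforward from $Z(\phi_j)$ therefore commute with $p_i^!p_{i*}$. Under $Z(\phi_j)\cong X$, the member $I_i$ of the chain acquires the index $i-j$. Indices may be read modulo $n$, since multiplication by $t$ commutes with $x$. The cases $j=1<i$ and $(i,j)=(1,2)$ give the four relations.

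(R4) Let $b:\mathbb P(I_1/I_{-1})\to X$ parametrize the subspaces $J$ strictly between $I_{-1}$ and $I_1$. Let $\sigma$ be the section $x:J/I_{-1}\to I_1/J$, and let $\psi=\phi|_{J/I_{-1}}$. Where both vanish, put
$$\pi(I,J)=(J\subset I_1\subset\dots\subset I_{n-1}\subset t^{-1}J)\in X .$$
The operator $\lambda(1+s_1)\tau$ shifts the chain, replaces $I_0$ by a stable $J$, imposes $\phi(J)=0$, and shifts back. So by (E1),
$$\lambda(1+s_1)\tau=\pi_*\,\sigma^!\,\psi^!\,b^* .$$
Since $\phi(I_0)=0$, the section $\psi$ factors as
$$J/I_{-1}\xrightarrow{\ \delta\ }I_1/I_0\xrightarrow{\ \phi_1\ }\mathbb C_x^{\otimes(n-1)},$$
where $\delta$ is the projection. By (E4) there are again two terms.

* The section $\phi_1$ is pulled back from $X$. Its term first applies $\lambda$, giving the chain $I_1\subset\dots\subset I_{n+1}$. It then replaces $I_n$, which now has index $n-1$, by a stable $t^{-1}J$, and applies $\tau$. This term is $\tau(1+s_{n-1})\lambda$.
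* The section $\delta$ cuts out, transversally on fibers, the copy $\{J=I_0\}$ of $X$. There $\pi$ is the identity and $\sigma=0$. By (E2) and (3) with $i=0$, this term is $u_0-u_1+c$.

Hence
$$\lambda(1+s_1)\tau=\tau(1+s_{n-1})\lambda+u_0-u_1+c.$$
Subtracting $\lambda\tau=\tau\lambda+u_0-u_1$, which follows from (R2), gives (R4). ∎

### The Cherednik relations

For $n=1$, take $\mathbf x_1=\tau$ and $\mathbf y_1=\lambda$, and use (R2). Assume now that $n\ge2$.

Let $\omega=s_1\cdots s_{n-1}$ be the cycle $i\mapsto i+1$, and let $\theta=(1\,n)$. Then $\omega s_i\omega^{-1}=s_{i+1}$ for $i\le n-2$, and
$$\theta=\omega^{-1}s_1\omega=\omega s_{n-1}\omega^{-1}.$$
By (R3), the operators
$$\mathbf x_1=\tau\omega^{-1},\qquad \mathbf y_1=\omega\lambda$$
commute with $s_2,\dots,s_{n-1}$. So $\mathbf x_{w(1)}=w\mathbf x_1w^{-1}$ and $\mathbf y_{w(1)}=w\mathbf y_1w^{-1}$ are well defined and are permuted by $S_n$. In particular, $\mathbf x_n=\omega^{-1}\tau$ and $\mathbf y_n=\lambda\omega$. By symmetry it suffices to check one relation of each kind.

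By (R3), the products $\mathbf x_n\mathbf x_1=\omega^{-1}\tau^2\omega^{-1}$ and $\mathbf y_1\mathbf y_n=\omega\lambda^2\omega$ commute with $\theta$. This says that $[\mathbf x_1,\mathbf x_n]=[\mathbf y_1,\mathbf y_n]=0$.

Relation (R4) reads $\mathbf y_n\theta\mathbf x_n=\mathbf x_1\theta\mathbf y_1+c$. This says that $[\mathbf y_n,\mathbf x_1]=c\,\theta$.

Finally, (R2) gives $\mathbf x_1\mathbf y_1=u_1$ and $\mathbf y_n\mathbf x_n=u_n+\hbar$. By (R1), $s_iu_is_i=u_{i+1}+cs_i$, so induction gives
$$\mathbf x_i\mathbf y_i=u_i+c\sum_{j<i}(j\,i).\tag{4}$$
Taking $i=n$ yields $[\mathbf y_n,\mathbf x_n]=\hbar-c\sum_{j<n}(j\,n)$. This proves Theorem B. ∎

## 6. Proof of Theorem C

Here $R=\mathbb C[[z^n,z^k]]$, with $t=z^n$ and $x=z^k$. The group $\Gamma=\{\mu^n=\nu^k\}\cong\mathbb C^\times$ scales $z$, so $nc=k\hbar$.

Put $M=H(X)/(\hbar-1)H(X)$ and grade it by the colength of $I_n$. The $\mathbf y_i$ and $\lambda$ have degree $-1$. The ring $R/tR=\mathbb C[x]/(x^n)$ has exactly one full flag of ideals, so $\dim M_0=1$. Since $\mathrm{Hilb}^0(C)$ is a point, Theorem B gives $\mathbf eM_0\ne0$. Thus $M_0$ is $S_n$-invariant and is killed by the $\mathbf y_i$. It suffices to show that $M$ is simple: then $M\cong L_{k/n}$, and applying $\mathbf e$ gives the second isomorphism.

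**Weights.** The localization theorem says that pushforward from the $\mathbb C^\times$-fixed locus becomes an isomorphism when the equivariant parameter is inverted [AF, Ch. 17]. The fixed points of $X$ are the chains of monomial ideals, and there are finitely many in each colength. Their classes therefore form a basis of $M$.

At a fixed point, let $z^{w_i}$ span $\mathcal L_i$. Then $u_i$ acts on its class by
$$a_i=\frac{w_i-(n-1)k}{n}.$$
Call $(a_1,\dots,a_n)$ its *weight*. The monomials $z^{w_1},\dots,z^{w_n}$ form an $\mathcal O$-basis of $I_n$, so they are distinct and their sequence determines the chain. If $j<i$, then $z^{w_j+k}=xz^{w_j}$ lies in $I_{i-1}$, whereas $z^{w_i}$ does not. Hence every weight has multiplicity one and satisfies
$$a_i\ne a_j\quad\text{and}\quad a_i\ne a_j+c\qquad(j<i).\tag{5}$$
By (4), the $u_i$ come from $\mathsf H$. So every submodule of $M$ is spanned by fixed points, and in particular is graded.

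**Lowest degrees.** Let $N$ be a nonzero submodule or quotient of $M$, and let $N_m$ be its lowest nonzero graded piece. We show that $m=0$.

Since $\lambda$ kills $N_m$, so does $u_1=\tau\lambda$. Thus every weight of $N_m$ has first entry $0$.

Suppose that $\xi\in N_m$ is a nonzero vector of weight $a$, with $a_i-a_{i+1}\neq\pm c$. The vector
$$(a_i-a_{i+1})\,s_i\xi-c\,\xi$$
is nonzero because $s_i^2=1$. By (R1), its weight is $a$ with the entries $a_i$ and $a_{i+1}$ exchanged.

Now fix a weight $a$ of $N_m$ and an index $i>1$. If $a_i\ne a_j\pm c$ for all $j<i$, successive exchanges move $a_i$ to the first position. This gives $a_i=0=a_1$, contradicting (5). Since (5) also excludes $a_i=a_j+c$, we have $a_i=a_j-c$ for some $j<i$. The entries are distinct and $a_1=0$, so by induction $a_i=-(i-1)c$. In particular $w_n=0$. Hence $1\in I_n$, and $m=0$.

If $M$ had a nonzero proper submodule, both it and the quotient would be nonzero in degree $0$. This contradicts $\dim M_0=1$, so $M$ is simple. ∎

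**Remark (independence of the construction).** By (4), the Euler element $\mathbf h=\sum_i\mathbf x_i\mathbf y_i-c\sum_{i<j}(i\,j)$ acts on $N=H(\mathrm{Hilb}(C))|_{\hbar=1}$ by the tautological class $\sum_iu_i$. Any action of $\mathbf e\mathsf H\mathbf e$ at $c=k/n$ with this property also gives $\mathbf eL_{k/n}$.

Indeed, view a generator $\xi$ of $N_0$ inside $\mathsf H\mathbf e\otimes_{\mathbf e\mathsf H\mathbf e}N$. Its $\mathbf h$-eigenvalue $-c\binom n2$ is the lowest in $N$, and $[\mathbf h,\mathbf y_i]=-\mathbf y_i$. So symmetric polynomials in the $\mathbf y_i$ without constant term kill $\xi$, and $\mathbb C[\mathbf y]\xi$ is finite-dimensional. The $\mathbf y_i$ vanish on its lowest eigenspace, where $\mathbf h=-c\sum_{i<j}(i\,j)$ has eigenvalue at least $-c\binom n2$. Hence $\mathbf y_i\xi=0$, and $\mathbf e\mathsf H\xi\subset N$ surjects onto $\mathbf eL_{k/n}$. By Theorem C, the eigenspaces of $\mathbf h$ in $N$ and in $\mathbf eL_{k/n}$ have the same finite dimensions. So $N\cong\mathbf eL_{k/n}$.

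## References

* [AF] D. Anderson, W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press, 2023.
* [BEF] A. Braverman, P. Etingof, M. Finkelberg, Cyclotomic double affine Hecke algebras, *Ann. Sci. Éc. Norm. Supér.* 53 (2020).
* [BEG] Y. Berest, P. Etingof, V. Ginzburg, Finite-dimensional representations of rational Cherednik algebras, *Int. Math. Res. Not.* (2003), 1053–1088.
* [BFN] A. Braverman, M. Finkelberg, H. Nakajima, Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II, *Adv. Theor. Math. Phys.* 22 (2018).
* [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
* [F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
* [GK] N. Garner, O. Kivinen, Generalized affine Springer theory and Hilbert schemes on planar curves, *Int. Math. Res. Not.* (2023); arXiv:2004.15024.
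* [Gö] U. Görtz, Affine Springer fibers and affine Deligne–Lusztig varieties, in *Affine Flag Manifolds and Principal Bundles*, Birkhäuser, 2010.
* [Gr] S. Griffeth, Towards a combinatorial representation theory for the rational Cherednik algebra of type $G(r,p,n)$, *Proc. Edinb. Math. Soc.* 53 (2010).
* [GSV] E. Gorsky, J. Simental, M. Vazirani, From representations of the rational Cherednik algebra to parabolic Hilbert schemes via the Dunkl–Opdam subalgebra, arXiv:2004.14873.
* [HKW] J. Hilburn, J. Kamnitzer, A. Weekes, BFN Springer theory, *Comm. Math. Phys.* 402 (2023), 765–832.
* [KN] R. Kodera, H. Nakajima, Quantized Coulomb branches of Jordan quiver gauge theories and cyclotomic rational Cherednik algebras, *Proc. Sympos. Pure Math.* 98 (2018).
* [N] H. Nakajima, Heisenberg algebra and Hilbert schemes of points on projective surfaces, *Ann. of Math.* 145 (1997).
* [OV] A. Okounkov, A. Vershik, A new approach to representation theory of symmetric groups, *Selecta Math.* 2 (1996).
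* [W] B. Webster, Representation theory of the cyclotomic Cherednik algebra via the Dunkl–Opdam subalgebra, arXiv:1609.05494.
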